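\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Macroscopic spontaneous vorticity in spin-orbit-coupled dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a scheme that gives magnetic atoms an arbitrary linear spin-orbit coupling, including the Rashba and Weyl forms. The light shifts are static in the laboratory frame and act on the lowest spin doublet, so dipolar relaxation is absent. We then determine the mean-field ground states of a miscible, harmonically trapped, quasi-two-dimensional condensate in the Thomas-Fermi limit. We prove that every ground state is a spin vortex, and that spin-orbit coupling can fill both components with quantized vortices, whose density we obtain in closed form. For an isotropic coupling of wave number $\kappa$, a balanced cloud of radius $R$ carries asymptotically $\kappa R$ circulation quanta and an orbital angular momentum of $\frac{8}{15}\hbar\kappa R$ per atom. Both can be arbitrarily large, although nothing is rotated.
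\end{abstract}

\maketitle

Spin-orbit (SO) coupling has become a standard ingredient of quantum gas experiments~\cite{lin}, and in alkali atoms it has been extended from one dimension to two and three~\cite{highd}. Atoms such as Cr, Er, and Dy possess a second link between spin and motion, because their magnetic dipole-dipole interaction (MDDI) conserves only the sum of the spin and orbital angular momenta. A condensate subject to both couplings can have ground states that neither produces alone.

Deng {\em et al.}~\cite{deng} proposed a one-dimensional SO coupling for two Zeeman states of $^{52}$Cr, made nearly degenerate by an optical Stark shift. They found numerically a spin vortex phase, in which one component contains one singly quantized vortex. One-dimensional SO coupling was later proposed and realized in Dy~\cite{dy} at a large Zeeman splitting, where dipolar relaxation limits the lifetime. Relaxation can be reduced~\cite{barral,lecomte}, but it still obstructs the preparation of equilibrium states, and Larmor precession averages out the part of the MDDI that converts spin into orbital motion~\cite{spiral}. The usual proposals for Rashba and Weyl couplings are also time dependent in the laboratory frame, since they rely on frequency-resolved Raman transitions~\cite{campbell,wang} or on pulsed gradients~\cite{pulses}.

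In this Letter, we show that static light shifts can give the ground doublet of a magnetic atom any SO coupling linear in momentum, while the whole MDDI remains active. We then solve the ground-state problem of the trapped miscible condensate asymptotically, without an ansatz. The main result is that the single vortex of Ref.~\cite{deng} is replaced by an unbounded number of vortices in both components, distributed according to Eq.~(\ref{nu}) below.

The mechanism starts from flux closure, which produces spin vortices and periodic textures in dipolar spinor condensates~\cite{textures}. With SO coupling, numerical studies have found merons~\cite{wilson}, twisted spin vortices~\cite{kato}, doubly quantized vortices~\cite{molecule}, and, for soft-core interactions, circulating supersolids~\cite{han}. It is also known that a spin texture imposed by an inhomogeneous field acts as a synthetic magnetic field~\cite{imposed}. Here the MDDI creates such a texture spontaneously. To our knowledge, neither the resulting vortex law nor a proof of the spin vortex itself has been given before.

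We consider atoms of spin $J\ge2$ without nuclear spin, illuminated near a $J\to J-1$ transition. A blue-detuned $\sigma^+$ beam along $z$ raises the state $m_J$ by $W(J-m_J)(J-m_J-1)/2$. As demonstrated in Ref.~\cite{lecomte}, this isolates the dark states $|\!\uparrow\rangle=|m_J=J\rangle$ and $|\!\downarrow\rangle=|J-1\rangle$. In a weak magnetic field they are the lowest states, and for large $W$ we may project onto them. The angular momentum then becomes
\begin{equation}
{\mathbf J}=\left(\sqrt{J/2}\,\hat\sigma_x,\ \sqrt{J/2}\,\hat\sigma_y,\ J-\tfrac12+\tfrac12\hat\sigma_z\right).\label{proj}
\end{equation}

Now add a weak field with detuning $\Delta$. Its $\sigma^-$ component couples $|\!\uparrow\rangle$ to the excited state $m'=J-1$ with amplitude $\Omega$, and $|\!\downarrow\rangle$ to $m'=J-2$ with amplitude $\sqrt\eta\,\Omega$. The Clebsch-Gordan coefficients give $\eta=1-1/J$. Its $\pi$ component couples $|\!\downarrow\rangle$ to $m'=J-1$ with amplitude $\Omega'$. Eliminating the excited states yields the light shift
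\begin{equation}
\frac{\hbar}{\Delta}\begin{pmatrix}|\Omega|^2&\Omega^*\Omega'\\ \Omega'^*\Omega&|\Omega'|^2+\eta|\Omega|^2\end{pmatrix}.
\end{equation}
For a beam not parallel to $z$, the polarization allows $\Omega$ and $\Omega'$ to be chosen freely. Two beams of the {\em same} frequency, whose wave vectors differ by ${\mathbf Q}$, produce a uniform term and a modulation $\hat Ce^{i{\mathbf Q}\cdot{\mathbf r}}+{\rm h.c.}$, where
\begin{equation}
\hat C=\frac{\hbar}{\Delta}\begin{pmatrix}\Omega_2^*\Omega_1&\Omega_2^*\Omega_1'\\ \Omega_2'^*\Omega_1&\Omega_2'^*\Omega_1'+\eta\Omega_2^*\Omega_1\end{pmatrix}.\label{cmat}
\end{equation}
By Eq.~(\ref{proj}), a small bias field cancels the spin dependence of the uniform term. The matrix $\hat C$ is the image of an arbitrary rank-one matrix under an invertible linear map, so two pairs of beams generate any $\hat C$. Different pairs are given well-separated carrier frequencies, and their mutual interference averages out.

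Choosing $\hat C_j=({\mathbf a}_j-i{\mathbf b}_j)\cdot\hat{\bm\sigma}/2$ along each Cartesian axis, with real ${\mathbf a}_j$ and ${\mathbf b}_j$, we obtain
\begin{equation}
\hat h=\frac{{\mathbf p}^2}{2M}+\sum_j({\mathbf a}_j\cos Q_jr_j+{\mathbf b}_j\sin Q_jr_j)\cdot\hat{\bm\sigma}.\label{lat}
\end{equation}
The Zeeman states have not been transformed to a rotating frame. All terms of the MDDI are therefore static, and the ground state has no Zeeman energy to release by dipolar relaxation. Phase drifts between the axes only translate the lattice.

Inhomogeneous Zeeman fields are known to couple spin and momentum~\cite{pekar}. To find the coupling in Eq.~(\ref{lat}), let $E_j=\hbar^2Q_j^2/(2M)$ and $y_j=2p_j/(\hbar Q_j)$. Second-order perturbation theory gives, for each axis,
\begin{eqnarray}
&&-\frac{\hat C_j^\dag\hat C_j}{E_j(1+y_j)}-\frac{\hat C_j\hat C_j^\dag}{E_j(1-y_j)}\nonumber\\
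&&\qquad=\frac{y_j({\mathbf a}_j\times{\mathbf b}_j)\cdot\hat{\bm\sigma}-(a_j^2+b_j^2)/2}{E_j(1-y_j^2)}.
\end{eqnarray}
Apart from a constant, the lowest two bands are thus described by
\begin{equation}
\hat h'=\frac{{\mathbf p}^2}{2M}+\frac{\hbar}{M}\sum_jp_j\,{\bm\kappa}_j\cdot\hat{\bm\sigma},\quad
{\bm\kappa}_j=Q_j\frac{{\mathbf a}_j\times{\mathbf b}_j}{E_j^2},\label{heff}
\end{equation}
with relative corrections of order $y_j^2$ and $(a_j^2+b_j^2)/E_j^2$. The three vectors ${\bm\kappa}_j$ are independent. In particular, ${\bm\kappa}_j=\kappa\hat{\mathbf e}_j$ gives the Weyl coupling. Higher orders cannot split the doublet at ${\mathbf p}=0$. Indeed, pseudospin time reversal combined with a half-period translation along every axis is an antiunitary symmetry of Eq.~(\ref{lat}), and its square is $-1$ at zero quasimomentum.

In two dimensions, one counterpropagating pair per axis is enough for an isotropic coupling. Setting $\Omega_1=\Omega_2=\Omega$ and $\Omega_1'=-\Omega_2'=\sqrt{1+\eta}\,\Omega e^{i\gamma}$ in Eq.~(\ref{cmat}) gives ${\mathbf a}=a\hat z$ with $a=2\hbar|\Omega|^2/\Delta$. The vector ${\mathbf b}$ lies in the $xy$ plane, with amplitude $b=\sqrt{1+\eta}\,a$ and a direction set by $\gamma$. We can therefore produce
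\begin{equation}
a(\cos Qx+\cos Qy)\hat\sigma_z+b(\hat\sigma_x\sin Qy-\hat\sigma_y\sin Qx),\label{square}
\end{equation}
which yields the Rashba-type term $(\hbar\kappa/M)(p_x\hat\sigma_x+p_y\hat\sigma_y)$ with $\kappa=Qab/E_Q^2$ and $E_Q=\hbar^2Q^2/(2M)$. Up to a translation and a spin rotation, Eq.~(\ref{square}) is the Raman lattice proposed for Cs by Wang {\em et al.}~\cite{wang}. The difference is that here $\hat\sigma_{x,y}$ represent the magnetic moment in the laboratory frame.

We next estimate the experimental parameters. The $530.3$\,nm line of $^{162}$Dy has a width $\Gamma\simeq(2\pi)170$\,kHz, and $W/h\simeq60$\,kHz has been reached~\cite{lecomte}. For this line $E_Q/h=17.5$\,kHz, so $a=0.15E_Q$ gives $\kappa\simeq0.7\,\mu{\rm m}^{-1}$ with a bias of about $5$\,mG. The lattice scatters photons at the spin-averaged rate $2(1+\eta)a\Gamma/(\hbar\Delta)$, about $0.5\,{\rm s}^{-1}$ at $\Delta=(2\pi)20$\,GHz. For the $429.1$\,nm line of Cr, the same $a/E_Q$ gives $\kappa\simeq0.85\,\mu{\rm m}^{-1}$ and about $4\,{\rm s}^{-1}$ at $\Delta=(2\pi)300$\,GHz. Weak contributions from other lines leave the linear map behind Eq.~(\ref{cmat}) invertible and can be compensated. Stray Zeeman energies must be kept below the dipolar energy of the texture.

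We now consider a condensate in the ground state of a tight harmonic trap along $z$, with oscillator length $\ell_z$. Let $\psi=(\psi_\uparrow,\psi_\downarrow)^T$ be its two-dimensional envelope, $n_\alpha=|\psi_\alpha|^2$, and $n=n_\uparrow+n_\downarrow$. We identify the transverse spin density ${\mathbf S}$ with the complex number $S_x+iS_y=2\psi_\uparrow^*\psi_\downarrow$. By Eq.~(\ref{proj}), the magnetization has components ${\mathbf m}_\perp=\sqrt{J/2}\,{\mathbf S}$ and $m_z=\sum_\alpha m_\alpha n_\alpha$, with $m_\uparrow=J$ and $m_\downarrow=J-1$.

In three-dimensional Fourier space, the MDDI energy density is $g_D(3|\hat{\mathbf k}\cdot\tilde{\mathbf m}|^2-|\tilde{\mathbf m}|^2)/2$, where $g_D=\mu_0g_J^2\mu_B^2/3$. The terms odd in $k_z$ vanish on integration over $k_z$, and the mean-field free energy becomes
\begin{eqnarray}
{\cal F}&=&\int d^2r\Big[\psi^\dag\hat h'\psi+\sum_\alpha V_\alpha n_\alpha+\sum_{\alpha\beta}\frac{g_{\alpha\beta}}{2L}n_\alpha n_\beta\Big]\nonumber\\
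&&+\frac{3g_D}{2L}\int\frac{d^2k}{(2\pi)^2}G\Big[\frac J2|\hat{\mathbf k}\cdot\tilde{\mathbf S}|^2-|\tilde m_z|^2\Big].\label{free}
\end{eqnarray}
Here $\hat h'$ is restricted to $j=x,y$, $L=\sqrt{2\pi}\ell_z$, and $G=\sqrt\pi\,qe^{q^2}{\rm erfc}\,q$ with $q=k\ell_z/\sqrt2$. The function $G$ lies in $[0,1]$ and is bounded above and below by positive multiples of $\min(q,1)$. In terms of the contact couplings $c_{\alpha\beta}$,
$$g_{\alpha\beta}=c_{\alpha\beta}+2g_Dm_\alpha m_\beta-Jg_D(1-\delta_{\alpha\beta}).$$
For the lattice (\ref{square}), fourfold symmetry ensures that the dressing only renormalizes these interaction constants at long wavelengths. For less symmetric lattices we neglect its effect on the interactions, which vanishes for large $Q_j$ at fixed ${\bm\kappa}_j$.

We make two assumptions. First, the mixture is stable and miscible at all wave vectors, in the sense that
\begin{equation}
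g'_{\alpha\beta}=g_{\alpha\beta}-3g_Dm_\alpha m_\beta\quad\mbox{is positive definite.}\label{misc}
\end{equation}
Bare Cr violates this condition, but satisfies it in the lattice (\ref{square}) with $b\ll a$ once $a\gtrsim0.11E_Q$~\cite{note}. Second, the harmonic potentials, which include the chemical potential and the detuning, have the form
$$V_\alpha=\frac{n_c}{L}\Big(\frac{\rho^2}{R^2}-1\Big)\sum_\beta g_{\alpha\beta}x_\beta,$$
with $x_\alpha>0$, $x_\uparrow+x_\downarrow=1$, and $\sum_\beta g_{\alpha\beta}x_\beta>0$. This means that both Thomas-Fermi profiles have radius $R$, with total central density $n_c$. It holds automatically in a spin-independent trap at zero detuning if $g_{\uparrow\downarrow}<\min(g_{\uparrow\uparrow},g_{\downarrow\downarrow})$. Otherwise it requires adjusting the detuning and the spin dependence of the trap.

To state the results, we define $\xi$ by $\hbar^2/(2M\xi^2)=n_cg_{\uparrow\uparrow}/L$ and introduce
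$$\varepsilon=\xi/R,\quad\Lambda=\ln(1/\varepsilon),\quad K=R\sqrt{|{\bm\kappa}_x|^2+|{\bm\kappa}_y|^2}.$$
We also write $s=2\sqrt{x_\uparrow x_\downarrow}$ and $n_0=(1-\rho^2/R^2)_+$, and denote the $l$th component of ${\bm\kappa}_j$ by $\kappa_{jl}$. Let $\varepsilon\to0$ with $K=O(\varepsilon^{-1/5})$, keeping the interaction constants, $x_\alpha$, and $\ell_z/\xi$ fixed. Then the following statements hold for all global minimizers of Eq.~(\ref{free}).

(i) {\em The ground state is a spin vortex.} Each minimizer has a sign $\tau=\pm1$ such that
\begin{equation}
n_\alpha/n_c-x_\alpha n_0\to0,\qquad{\mathbf S}/n_c-\tau sn_0\hat{\bm\varphi}\to0\label{texture}
\end{equation}
in $L^2$ as functions of ${\mathbf r}/R$. Here $\hat{\bm\varphi}$ is the azimuthal unit vector.

(ii) {\em The SO coupling determines a macroscopic vorticity.} If also $K/\Lambda\to\infty$, the signed density of quantized vortices in each component is
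\begin{equation}
\nu({\mathbf r})=-\frac{\tau s}{2\pi\rho}\sum_{j,l=x,y}\hat\rho_j\kappa_{jl}\hat\rho_l.\label{nu}
\end{equation}
Precisely, $\sum_iq_ih({\mathbf r}_i/R)=\int h({\mathbf r}/R)\nu\,d^2r+o(K)$ for every smooth $h$ supported inside the unit disk, where ${\mathbf r}_i$ and $q_i$ are the positions and winding numbers of the vortex cores. The orbital angular momentum per atom is
\begin{equation}
\bar L_z=-\tfrac{4}{15}\tau s\hbar R(\kappa_{xx}+\kappa_{yy})+o(\hbar K).\label{lz}
\end{equation}

These results have a simple origin. The MDDI forces the transverse spin to circulate, and the SO coupling ties the phase gradient to the spin. Wherever the required phase gradient has a curl, the condensate must supply it with vortices. For the coupling $p_x\hat\sigma_x+p_y\hat\sigma_y$, each component carries $s\kappa R$ circulation quanta, and $|\bar L_z|\simeq\frac8{15}s\hbar\kappa R$. For $p_x\hat\sigma_x-p_y\hat\sigma_y$, vortices and antivortices occupy alternating quadrants. For $p_x\hat\sigma_y-p_y\hat\sigma_x$, and for the form $p_x\hat\sigma_z$ used in Ref.~\cite{deng}, $\nu$ vanishes. The first three couplings differ only by spin rotations, and the MDDI distinguishes them. As in Ref.~\cite{deng}, $\bar L_z$ is the canonical angular momentum. In the mass current, the SO term cancels the phase gradient at leading order.

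We prove (i) and (ii) in five steps. From now on, lengths, densities, and energies are measured in units of $R$, $n_c$, and $\hbar^2n_c/(2M)$, and ${\mathbf p}=-i\nabla$. Thus $\hat h'={\mathbf p}^2+2\sum_jp_j{\bm\kappa}_j\cdot\hat{\bm\sigma}$ with $|{\bm\kappa}_j|\le K$. The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $\lesssim$ omits constants independent of $\varepsilon$ and $K$.

The first step is an energy bound. Put $\delta n_\alpha=n_\alpha-x_\alpha n_0$ and
$$X=\sum_\alpha\|\delta n_\alpha\|^2+\int(\rho^2-1)_+n+\int\frac{d^2k}{(2\pi)^2}G|\hat{\mathbf k}\cdot\tilde{\mathbf S}|^2.$$
We expand the trap and interaction terms of ${\cal F}$ in $\delta n_\alpha$, drop the constant, and call the remainder $P$. Its part quadratic in $\delta n_\alpha$ is uniformly positive by Eq.~(\ref{misc}) and $G\le1$. The local linear terms combine into positive multiples of $\int(\rho^2-1)_+n_\alpha$. The nonlocal linear term is controlled by $\|G\tilde n_0\|\lesssim\varepsilon\|\nabla n_0\|\lesssim\varepsilon$. Completing the square gives
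\begin{equation}
c_1X/\varepsilon^2-c_2\le P\le c_2(X/\varepsilon^2+1)\label{pot}
\end{equation}
with positive constants $c_{1,2}$. The SO energy is bounded in magnitude by $\frac12\|\nabla\psi\|^2+2K^2\int n$, and $\int n\lesssim1+X$. Since $K\varepsilon\to0$, ${\cal F}$ is coercive. Minimizers therefore exist, by compactness in the harmonic trap, and they are smooth by elliptic regularity.

As a trial state we take $f\chi$, where
\begin{equation}
f=\frac{n_0\min(1,\rho/\varepsilon)}{\sqrt{n_0+\varepsilon}},\qquad
\chi=\begin{pmatrix}\sqrt{x_\uparrow}\\ i\tau\sqrt{x_\downarrow}\,e^{i\varphi}\end{pmatrix}.\label{trial}
\end{equation}
It has $\|\nabla(f\chi)\|^2\lesssim\Lambda$. It also has $X\lesssim\varepsilon^2$, because $\|f^2-n_0\|\lesssim\varepsilon$ and $n_0\hat{\bm\varphi}$ is divergence free. Consequently, every minimizer obeys
\begin{equation}
\|\nabla\psi\|^2+X/\varepsilon^2\lesssim{\cal E},\qquad{\cal E}\equiv K^2+\Lambda\lesssim\varepsilon^{-2/5}.\label{apriori}
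\end{equation}
This proves that $\delta n_\alpha\to0$ in $L^2$, and also in $L^1$ with weight $1+\rho^2$. Since $G\gtrsim\varepsilon k^2/(1+k^2)$, it further gives $\|\nabla\cdot{\mathbf S}\|_{H^{-1}}^2\lesssim\varepsilon{\cal E}$.

The second step shows that the direction of the spin converges. We adapt the entropy method for the eikonal equation~\cite{entropy,lorent} to a nonuniform density. Fix a disk $D=\{\rho<\rho_0\}$ with $\rho_0<1$, and a number $t>0$ such that $4t^2\le x_\alpha n_0$ on $D$ for both components. Define
$$U_\alpha=\frac{\psi_\alpha}{\max(|\psi_\alpha|,t)},\qquad u=U_\uparrow^*U_\downarrow.$$
Then $|u|\le1$ and $\|\nabla u\|^2\lesssim{\cal E}$. Moreover, $|u|=1$ on $D$ outside the set $Z\subset D$ where some $|\psi_\alpha|<t$. By Eq.~(\ref{apriori}),
\begin{equation}
|Z|\lesssim\varepsilon^2{\cal E},\quad\int_Z|\nabla\psi|\lesssim\varepsilon{\cal E},\quad\int_D|S-sn_0u|^2\lesssim\varepsilon^2{\cal E}.\label{bad}
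\end{equation}
Hence $\|\nabla\cdot(n_0u)\|_{H^{-1}(D)}\lesssim\sqrt{\varepsilon{\cal E}}$.

Let $\partial=(\partial_x-i\partial_y)/2$ and let $\bar\partial$ be its conjugate, so that $\nabla\cdot(n_0u)=\partial(n_0u)+\bar\partial(n_0u^*)$. For odd $l\ge1$, define
\begin{equation}
\Sigma_l=\frac{\partial[(n_0u)^{l+2}]}{(l+2)\,n_0^{l+1}}-\frac{n_0^{l+1}}{l}\,\bar\partial[(u/n_0)^l].
\end{equation}
Outside $Z$ we have $u^*=1/u$, and the chain rule gives $\Sigma_l=u^{l+1}\nabla\cdot(n_0u)$. On $Z$, both sides are $O(1+|\nabla u|)$. Testing $\nabla\cdot(n_0u)$ against $hu^{l+1}$, with $h$ supported in $D$, we find
\begin{equation}
\Big|\int h\Sigma_l\Big|\lesssim\sqrt\varepsilon\,{\cal E}\,(\|h\|_{H^1}+\|h\|_\infty),\label{prod}
\end{equation}
where $\sqrt\varepsilon\,{\cal E}\lesssim\varepsilon^{1/10}$. It follows that $\zeta\Sigma_1/n_0\to0$ in $H^{-1}$ for any smooth cutoff $\zeta$ supported in $D$. To see this, split a function of unit $H^1$ norm at the wave number $1/\varepsilon$. Its low part has supremum $O(\sqrt\Lambda)$ and is covered by Eq.~(\ref{prod}). Its high part has $L^2$ norm $O(\varepsilon)$, while $\|\zeta\Sigma_1\|\lesssim\sqrt{\cal E}$.

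Take a subsequence along which $u$ and $u^3$ converge weakly. For two of its members $u$ and $u'$, put $v_1=\zeta(u-u')$ and $v_3=\zeta(u^3-u'^3)/3$. Since $\Sigma_1/n_0=\partial(u^3)/3-\bar\partial u+O(1)$, the difference $\partial v_3-\bar\partial v_1$ is the sum of a term bounded in $L^2$ and a term vanishing in $H^{-1}$. The symbols of $\partial$ and $\bar\partial$ have equal modulus. Therefore $|\tilde v_1|-|\tilde v_3|$ has $L^2$ norm $O(1/k_0)+o(1)$ on $k>k_0$. On $k<k_0$, both transforms tend to zero by weak convergence and compact support. As $k_0$ is arbitrary, $\|v_1\|^2-\|v_3\|^2\to0$.

On the other hand, when $|u|=|u'|=1$ and $d=|u-u'|$, we have $|u^3-u'^3|=d|3-d^2|$, so that
$$|v_1|^2-|v_3|^2=\tfrac19\zeta^2d^4(6-d^2)\ge\tfrac29\zeta^2d^4.$$
Since $|Z|\to0$, the subsequence converges strongly. Letting $\rho_0\to1$, we obtain a limit $u_0$ of $S/(sn_0)$ on the open unit disk. It satisfies $|u_0|=1$, $\nabla\cdot(n_0u_0)=0$, and $\Sigma_l=0$ for all odd $l\ge1$, in the sense of distributions.

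The third step identifies $u_0$. For uniform density, such fields were classified by Jabin, Otto, and Perthame~\cite{jop} through a transport equation along straight lines. In a trap the lines become curved rays, and we can use their ergodicity. Let ${\mathbf e}=(\cos\vartheta,\sin\vartheta)$ and
$$\Theta({\mathbf r},\vartheta)={\rm sgn}({\mathbf u}_0\cdot{\mathbf e})=\frac2\pi\sum_{l\ {\rm odd}}\frac{(-1)^{(l-1)/2}}{l}u_0^le^{-il\vartheta}.$$
The rays $\dot{\mathbf r}={\mathbf e}$, $\dot\vartheta=(\hat z\times{\mathbf e})\cdot\nabla\ln n_0$ are generated by
$${\cal T}=e^{i\vartheta}[\partial+i(\partial\ln n_0)\partial_\vartheta]+e^{-i\vartheta}[\bar\partial-i(\bar\partial\ln n_0)\partial_\vartheta].$$
For $l\ge1$, the coefficient of $e^{-i(l+1)\vartheta}$ in ${\cal T}\Theta$ is $\pm2\Sigma_l/(\pi n_0)$. The constant coefficient is $2\nabla\cdot(n_0u_0)/(\pi n_0)$, and the others follow by complex conjugation. Thus ${\cal T}\Theta=0$, and $\Theta$ is invariant under the ray flow almost everywhere.

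The rays conserve $I=\rho n_0\sin(\vartheta-\varphi)$. For $0<|I|<\max(\rho n_0)$, each level set of $I$ is a single invariant torus. Between successive radial turning points, the polar angle changes by
$$\Phi(I)=\int\frac{|I|\,dy}{\sqrt{H(y)^2-I^2}},\qquad H=e^y-e^{3y},\quad y=\ln\rho.$$
At the maximum of $H$ we have $H''/H=-3$, so $\Phi\to\pi/\sqrt3$ as the ray becomes circular. Since $\Phi$ is analytic in $|I|$, it either equals $\pi/\sqrt3$ identically or is a rational multiple of $\pi$ for only countably many $I$. The flow is therefore ergodic on almost every torus, and $\Theta$ is a function of $I$ alone.

At a given point, $I$ is unchanged when the radial component of ${\mathbf e}$ is reversed. The half circle ${\mathbf u}_0\cdot{\mathbf e}>0$ must have the same symmetry, which forces ${\mathbf u}_0=\pm\hat{\bm\varphi}$ and $\Theta=\pm{\rm sgn}\,I$. All points with $0<\rho<1$ sample the values of $I$ near zero, so the sign is the same throughout the cloud. The region $\rho>\rho_0$ is controlled by $|S|\le n$ and Eq.~(\ref{apriori}). Every sequence of minimizers thus has a subsequence obeying Eq.~(\ref{texture}), which proves (i).

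The fourth step is a sharper upper bound for $K/\Lambda\to\infty$. For either sign $\tau$, define
$$A_j=\chi^\dag({\bm\kappa}_j\cdot\hat{\bm\sigma})\chi={\bm\kappa}_j\cdot[\tau s\hat{\bm\varphi}+(x_\uparrow-x_\downarrow)\hat z].$$
Since ${\mathbf A}$ is bounded and independent of $\rho$, its curl is $(A_\varphi-\partial_\varphi A_\rho)/\rho=-2\pi\nu$. Restrict $\nu$ to the unit disk, so that $\int|\nu|\le K$, and let $N_v=\lceil K\rceil$. We make $N_v$ independent draws. Each places a vortex at ${\mathbf r}_i$ with probability density $|\nu|/N_v$ and charge ${\rm sgn}\,\nu({\mathbf r}_i)$, and places none with the remaining probability. If $\theta_i$ is the phase of that vortex, the mean of $\sum_i\nabla\theta_i$ has curl $2\pi\nu$. On the disk it therefore equals $-{\mathbf A}-\nabla\theta_0$ for a single-valued $\theta_0$. Set
$$w=e^{i\theta_0}\prod_i\min(1,|{\mathbf r}-{\mathbf r}_i|/\varepsilon)\,e^{i\theta_i}.$$

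We split each $\nabla\theta_i$ into its parts inside and outside the core $|{\mathbf r}-{\mathbf r}_i|<\varepsilon$. The mean of $\|({\mathbf p}+{\mathbf A})w\|^2$ on the disk is then bounded by three contributions. The fluctuations of the outer parts are independent and give $O(N_v\Lambda)$. The mean of the omitted inner parts gives $O(K^2\varepsilon)$ by Young's convolution inequality, because $\|\nu\|_{4/3}\lesssim K$ and the $L^{4/3}$ norm of $1/r$ on a core is $O(\sqrt\varepsilon)$. Finally, each factor of $w$ has gradient $O(1/\varepsilon)$ in its own core. This gives $O(N_v)$, plus $O(K^2\varepsilon)$ from overlapping cores by the same inequality. Some configuration therefore has $\|({\mathbf p}+{\mathbf A})w\|^2\lesssim K\Lambda$.

For this configuration, the state $\psi=wf\chi$ satisfies ${\mathbf p}\psi=-{\mathbf A}\psi+o(K)$ in $L^2$. The cores have total area $O(K\varepsilon^2)$, so Eq.~(\ref{pot}) gives $P\lesssim K$. Inserting $\psi$ into ${\cal F}$, we obtain
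\begin{equation}
\min{\cal F}\le-\int n_0|{\mathbf A}|^2+o(K^2).\label{upper}
\end{equation}

The fifth step matches this bound and counts the vortices. Let $\psi$ be a minimizer with sign $\tau$, and put $\Pi=\chi\chi^\dag$ and $\psi_\perp=(1-\Pi)\psi$. We have $\|\nabla\psi\|\lesssim K$. Also $\|\psi_\perp\|\to0$ by (i), since $2|\psi_\perp|^2=n-(\chi^\dag\hat{\bm\sigma}\chi)\cdot(\psi^\dag\hat{\bm\sigma}\psi)$. The matrix $T_j={\bm\kappa}_j\cdot\hat{\bm\sigma}-A_j$ obeys $\Pi T_j\Pi=0$, so
$$\int\psi^\dag T_jp_j\psi=\int\psi_\perp^\dag T_jp_j\psi+\int\psi^\dag\Pi T_j(1-\Pi)p_j\psi.$$
The first term is $o(K^2)$. In the second, we smoothly cut out a disk of fixed radius $\delta$ about the origin, which contributes $O(\delta K^2)$. Elsewhere the matrices are smooth, and integration by parts bounds the term by $O(K\|\nabla\psi\|\|\psi_\perp\|)+O(K)$. As $\delta$ is arbitrary, the whole expression is $o(K^2)$. Using $P\ge-c_2$, we arrive at
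$${\cal F}\ge\|({\mathbf p}+{\mathbf A})\psi\|^2-\int n_0|{\mathbf A}|^2-o(K^2).$$
Comparison with Eq.~(\ref{upper}) yields
\begin{equation}
\|({\mathbf p}+{\mathbf A})\psi\|=o(K).\label{lock}
\end{equation}
Because $\|\rho\psi\|$ is bounded, it follows that $\bar L_z/\hbar=-\int\rho n_0A_\varphi/\int n_0+o(K)$. The angular average of $A_\varphi$ is $\tau s(\kappa_{xx}+\kappa_{yy})/2$, and $\int\rho n_0/\int n_0=8/15$. This proves Eq.~(\ref{lz}).

To count the vortices, we use an elementary form of the Jacobian estimate of Ginzburg-Landau theory~\cite{jacobian}. Let $D$ contain the support of $h$. By Eq.~(\ref{bad}), the coarea formula, and Sard's theorem, we can lower $t$ by at most a factor of 2 so that the curves $|\psi_\alpha|=t$ in $D$ are regular and have total length $O(\varepsilon{\cal E})$. The vortex cores are the components of $\{|\psi_\alpha|<t\}$, and $q_i$ is the winding number of $\psi_\alpha$ along the boundary of the $i$th core. The bounds on area and perimeter show that each core meeting the support of $h$ has diameter $O(\varepsilon{\cal E})$.

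Now put ${\mathbf v}={\rm Im}(U_\alpha^*\nabla U_\alpha)$. Its curl vanishes outside the cores, integrates to $2\pi q_i$ over the $i$th core, and is bounded in magnitude by $|\nabla U_\alpha|^2$. Hence
$$\int h\,\nabla\times{\mathbf v}=2\pi\sum_iq_ih({\mathbf r}_i)+O(\varepsilon{\cal E}^2),$$
and the error tends to zero. On the other hand, Eqs.~(\ref{bad}) and (\ref{lock}) give ${\mathbf v}=-{\mathbf A}+o(K)$ in $L^2(D)$. After integration by parts, the left side is therefore $2\pi\int h\nu+o(K)$. This completes the proof of (ii).

In conclusion, static light shifts can give the ground doublet of a magnetic atom any linear SO coupling without causing dipolar relaxation. For a trapped miscible condensate, we have proved that the MDDI selects a spin vortex and that the SO coupling converts it into the vortex distribution of Eq.~(\ref{nu}). The proof concerns the mean-field functional (\ref{free}) and is asymptotic. The exponent $1/5$ has not been optimized, and we have not determined the sign $\tau$, the local arrangement of the vortices, or the onset in a cloud of given size. An experiment could identify the state by observing many vortices of one sign in both spin components. Rotating the vectors ${\mathbf b}_j$ by $90^\circ$ about $z$, which requires only a change of polarization, should remove this macroscopic vorticity.

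\begin{thebibliography}{99}
\bibitem{note} In units of $4\pi\hbar^2a_B/M$, Cr has $c_{\uparrow\uparrow}=c_{\uparrow\downarrow}=112$ and $c_{\downarrow\downarrow}=87.5$~\cite{deng}, with $g_D=1.68$. Hence $g'_{\uparrow\uparrow}=g'_{\uparrow\downarrow}=96.9$ and $g'_{\downarrow\downarrow}=80.7$. For $b\ll a$, which requires two beam pairs per axis, the Bloch densities of the two components are $1\mp2(a/E_Q)(\cos Qx+\cos Qy)$ to first order. For $Q\ell_z\gg1$, averaging their products multiplies the diagonal elements of $g'$ by $1+4a^2/E_Q^2$ and the off-diagonal elements by $1-4a^2/E_Q^2$. To this order, the determinant becomes positive at $a/E_Q\simeq0.107$.
\end{thebibliography}

\end{document}
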